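# A converse of Liouville's theorem on Poisson manifolds, and unimodular Poisson homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutierrez-Sagredo, Iglesias Ponte, Marrero and Padrón showed that if a Morse Hamiltonian on a coisotropic Poisson homogeneous space $G/H$ preserves a volume, then the Lie algebra $\mathfrak h^0$ is unimodular. This is weaker than unimodularity of the Poisson structure. We prove that every Poisson manifold carries a single Hamiltonian that preserves a volume if and only if the Poisson structure is unimodular. We also determine all unimodular Poisson homogeneous spaces of all compact connected Poisson–Lie groups. Finally, we extend those authors' criterion for multiplicative unimodularity to non-coisotropic spaces, and we strengthen their Morse theorem.

## 1. Introduction

Manifolds are smooth, connected, second countable and without boundary. A *volume* is a smooth positive density. On an oriented manifold this is the same as a positive volume form.

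On a Poisson manifold $(M,\pi)$ put $X_f=\pi^\sharp(df)=\pi(df,\cdot)$. The *modular vector field* of a volume $\nu$ is defined by $Y_\nu(f)=\operatorname{div}_\nu X_f$. By [W] it is a Poisson vector field, and
$$Y_{e^\sigma\nu}=Y_\nu-X_\sigma. \tag{1}$$
Thus $X_h$ preserves $\nu$ if and only if $Y_\nu(h)=0$. One calls $\pi$ *unimodular* if $Y_\nu=0$ for some $\nu$, that is, if one volume is preserved by all Hamiltonian flows. A point is *regular* if the rank of $\pi$ is constant near it. Regular points are dense.

### Homogeneous spaces

Let $G$ be a connected Poisson–Lie group with cobracket $\delta:\mathfrak g\to\wedge^2\mathfrak g$. Let $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ be its double, with the natural invariant pairing $\langle\,,\rangle$. The adjoint action of $\mathfrak g$ on $\mathfrak d$ integrates to an action $\operatorname{Ad}$ of $G$. For a Lie algebra $\mathfrak a$ put $\chi_{\mathfrak a}=\operatorname{tr}\circ\operatorname{ad}\in\mathfrak a^*$. In particular $\chi_{\mathfrak g^*}\in\mathfrak g$.

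Let $(M=G/H,\pi)$ be a Poisson homogeneous space, with $H$ closed and possibly disconnected, and put $o=eH$. The vector fields $x_M(m)=\frac{d}{dt}\big|_0\exp(tx)m$ satisfy
$$[x_M,x'_M]=-[x,x']_M,\qquad \mathcal L_{x_M}\pi=\delta(x)_M .$$
Identify $T_m^*M$ with the annihilator $\mathfrak h_m^0\subset\mathfrak g^*$ of the stabilizer algebra $\mathfrak h_m$. Drinfeld [D] proved that
$$\mathfrak l_m=\{x+\xi:\ x\in\mathfrak g,\ \xi\in\mathfrak h_m^0,\ x_M(m)=\pi^\sharp\xi\}$$
is a Lagrangian subalgebra of $\mathfrak d$, with $\mathfrak l_m\cap\mathfrak g=\mathfrak h_m$ and $\mathfrak l_{gm}=\operatorname{Ad}_g\mathfrak l_m$. Our signs are those of [L2, §4]. Put $\mathfrak l=\mathfrak l_o$.

The space is *coisotropic* if $\pi(o)=0$. In that case $\mathfrak l=\mathfrak h\oplus\mathfrak h^0$, and $\mathfrak h^0$ is a subalgebra of $\mathfrak g^*$.

### The best previous results

Kozlov [K] proved that a kinetic Hamiltonian on the dual of a Lie algebra preserves a volume if and only if the algebra is unimodular. Marrero [M] extended this to duals of Lie algebroids. For Poisson–Lie groups, [GIMPR] proved that a Hamiltonian with a nondegenerate critical point at the identity preserves a volume if and only if $\pi$ is unimodular, which happens if and only if $\mathfrak g^*$ is unimodular.

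Lu computed the modular vector fields of Poisson homogeneous spaces, first for compact flag manifolds [L1] and then in general [L2]. The strongest unimodularity criteria I know for such spaces are those of [GIMP], which concern coisotropic $G/H$:

* If $\pi$ is unimodular, then $\mathfrak h^0$ is unimodular (Theorem 4.3 there). The converse fails.
* A stronger property, *multiplicative unimodularity*, has an infinitesimal characterization (Theorem 4.8).
* If $h$ has a nondegenerate critical point at $o$ and $X_h$ preserves a volume, then $\mathfrak h^0$ is unimodular (Theorem 6.4).

Unimodularity itself is examined there in coordinates for two-dimensional quotients of $SO(3)$ and $SL(2,\mathbb R)$. For the sphere see also [Gi, R].

### New results

The first theorem obtains full unimodularity from a single Hamiltonian, on any Poisson manifold.

**Theorem A.** *On every Poisson manifold $(M,\pi)$ there is a function $h\in C^\infty(M)$ such that the following are equivalent:*

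1. *$\pi$ is unimodular;*
2. *each Hamiltonian vector field preserves some volume, which may depend on the Hamiltonian;*
3. *$X_h$ preserves some volume.*

*More precisely, every Poisson vector field $Y$ that satisfies $Y(h)=0$ and is tangent to the symplectic leaves at regular points is Hamiltonian.*

A volume $\nu$ on $G/H$ is *semi-invariant with character* $\theta\in\mathfrak g^*$ if $\mathcal L_{x_M}\nu=\theta(x)\nu$ for all $x\in\mathfrak g$. Let $\mathfrak i$ be the largest ideal of $\mathfrak g$ contained in $\mathfrak h$.

**Theorem B.** *Let $G/H$ be any Poisson homogeneous space, let $\nu$ be semi-invariant with character $\theta$, and put $y=\chi_{\mathfrak g^*}-\chi_{\mathfrak g}+2\theta\in\mathfrak d$. Then all Hamiltonian flows preserve $\nu$ if and only if*
$$\langle y,\cdot\rangle|_{\mathfrak l}=-\chi_{\mathfrak l}\qquad\text{and}\qquad[\mathfrak g,y]\subset\mathfrak i .$$

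In the coisotropic case the first condition says that $\mathfrak h^0$ is unimodular, and the equation involving $\delta$ in [GIMP, Theorem 4.8] is $[\mathfrak g,y]=0$.

For compact groups we can treat all volumes, semi-invariant or not. Let $\mathfrak s$ be the largest semisimple ideal of $\mathfrak d$. When $G$ is compact, $\mathfrak s$ is the complexification of the ideal $\mathfrak g_s=\mathfrak g\cap\mathfrak s$ of $\mathfrak g$ (Lemma 2).

**Theorem C.** *Let $G$ be compact, with any Poisson–Lie structure, and let $(G/H,\pi)$ be any Poisson homogeneous space.*

*(a) $\pi$ is unimodular if and only if $\mathfrak l$ contains a compact real form of $\mathfrak s$.*

*(b) If $G/H$ is coisotropic, then $\pi$ is unimodular if and only if $\mathfrak g_s\subset\mathfrak h$. In that case all Hamiltonian flows preserve the $G$-invariant volume. When $\mathfrak i=0$, this happens if and only if $\mathfrak g^*$ is unimodular.*

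*(c) If $\mathfrak d$ is semisimple, as for the standard structure on a compact semisimple group, then $\pi$ is unimodular if and only if it is symplectic.*

The last theorem strengthens [GIMP, Theorem 6.4], which is the first assertion of part (a).

**Theorem D.** *Let $M=G/H$ be coisotropic, with $G$ arbitrary. There is a nonempty Zariski-open set $\mathcal Q$ of quadratic forms on $T_oM$ with the following property. Suppose $h$ has a nondegenerate critical point at $o$, with Hessian $Q$, and $X_h$ preserves a volume $\nu$ near $o$. Then:*

*(a) $\mathfrak h^0$ is unimodular, $Y_\nu(o)=0$, and the linear part of $Y_\nu$ at $o$ lies in $\mathfrak{so}(Q)$.*

*(b) If $Q\in\mathcal Q$, that linear part is zero, and there is $\vartheta\in\mathfrak g^*$ with*
$$\vartheta|_{\mathfrak h}=\chi_{\mathfrak g}|_{\mathfrak h}-2\chi_{\mathfrak h},\qquad[\chi_{\mathfrak g^*}+\vartheta,\ \mathfrak h^0]=0\ \text{ in }\mathfrak d .$$

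*(c) If $Q\in\mathcal Q$ and $G$ is compact with simple Lie algebra, then $\pi$ is unimodular.*

The Hamiltonian of Theorem A is very degenerate. Section 6 shows that it cannot be replaced by a generic Hamiltonian, or by a condition on the germ at $o$, even for coisotropic quotients of compact groups. For noncompact $G$ we do not obtain a purely algebraic criterion for unimodularity.

## 2. Proof of Theorem A

We choose $h$ to be nonzero exactly on the interiors of a dense family of small disjoint balls. A vector field that preserves $h$ is then flat along every boundary sphere, so it can be integrated ball by ball.

### Construction of $h$

Let $n=\dim M$ and fix a complete Riemannian metric. Let $R$ be the open set of regular points of positive rank. Cover $R$ by countably many coordinate balls $U_1,U_2,\dots$ of diameter at most $1$. Choose them so that $\overline U_j$ is compact and lies in a Darboux chart $(z,c)\in\mathbb R^{2s}\times\mathbb R^{n-2s}$, where
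$$\pi=\sum_{i=1}^s\partial_{z_i}\wedge\partial_{z_{s+i}},\qquad s=s(j)\ge1 .$$

The open sets $O_j=U_j\setminus\bigcup_{i<j}\overline U_i$ are pairwise disjoint. Their union is dense in $R$: if $j$ is the least index such that $U_j$ meets a given open set, then $O_j$ meets that set too.

For a function or vector field $T$, put $\|T\|_{k,A}=\max_{i\le k}\sup_A|\nabla^iT|$. Let $|T|_{k,j}$ be the largest absolute value on $\overline U_j$ of a partial derivative of order at most $k$ of a component of $T$ in the $j$-th chart. There are constants $C_j\geq 1$, independent of $T$, such that
$$C_j^{-1}|T|_{k,j}\le\|T\|_{k,\overline U_j}\le C_j|T|_{k,j}\qquad(k\le j).$$

Let $\mathcal B_j$ be a maximal family of pairwise disjoint closed Euclidean balls of the $j$-th chart that are contained in $O_j$ and have radii
$$0<r_B\le2^{-j-1}C_j^{-2}.$$
By maximality their union is dense in $O_j$. Since $O_j$ has finite Lebesgue measure, only finitely many of these radii exceed any given positive number. Put
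$$F=M\setminus\bigcup_j\bigcup_{B\in\mathcal B_j}\operatorname{int}B .$$
Every closed set is the zero set of a smooth function. Let $h$ be any smooth function with $h^{-1}(0)=F$.

Now let $Y$ be a Poisson vector field, tangent to the leaves at regular points, with $Y(h)=0$.

### Step 1: $Y$ vanishes to infinite order on each sphere $\partial B$

First, $Y$ is tangent to $\partial B$. Otherwise an integral curve would join $\partial B$, where $h=0$, to $\operatorname{int}B$, where $h\ne0$.

Let $\Sigma_j=\bigcup_{B\in\mathcal B_j}\partial B$, and let $p\in\partial B$ with $B\in\mathcal B_j$. Every neighbourhood of $p$ meets infinitely many balls of $\mathcal B_j$. If not, some open neighbourhood $N\subset O_j$ of $p$ would meet only $B$, and the nonempty open set $N\setminus B$ would contradict density. Hence there are balls $B_i\in\mathcal B_j$ with centres $p_i\to p$ and radii $r_i\to0$.

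At the point $p_i+r_ie_a$ the normal to $\partial B_i$ is the coordinate vector $e_a$. So the component $Y^a$ vanishes there, and in the limit $Y^a(p)=0$. Thus $Y$ vanishes on $\Sigma_j$.

A smooth function that vanishes on $\Sigma_j$ has a critical point in each $B_i$, by Rolle's theorem. Its first derivatives therefore vanish at $p$, and so on all of $\Sigma_j$. By induction, all derivatives of $Y$ vanish on $\Sigma_j$.

### Step 2: $Y$ vanishes on $F$

Regular points of rank zero are dense in $M\setminus\overline R$, so $Y=0$ on that set. Let $p\in F\cap\overline R$. Every connected neighbourhood of $p$ meets some $\operatorname{int}B$ without being contained in it, and hence meets $\partial B$. Step 1 gives $Y(p)=0$.

### Step 3: a Hamiltonian supported in each ball

For $B\in\mathcal B_j$ let $Y_B$ equal $Y$ on $B$ and $0$ elsewhere. By Step 1 it is smooth. In the chart it is a Poisson vector field on $\mathbb R^n$, tangent to the slices $c=\text{const}$. Hence
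$$Y_B=\pi^\sharp\Big(\sum_{i=1}^{2s} a_i\,dz_i\Big),\qquad\partial_{z_k}a_i=\partial_{z_i}a_k,$$
where the $a_i$ are, up to sign and order, the $z$-components of $Y_B$. Define
$$\sigma_B(z,c)=\int_{-\infty}^{z_1}a_1(t,z_2,\dots,z_{2s},c)\,dt .$$
Then $\partial_{z_k}\sigma_B=a_k$ for all $k$, so $X_{\sigma_B}=Y_B$.

In each slice the complement of $B$ is connected, because $2s\ge2$. On that complement $\sigma_B$ is locally constant, and it vanishes for $z_1\ll0$. So $\sigma_B$ is supported in $B$, and it extends by zero to $M$. Differentiating under the integral sign gives
$$|\sigma_B|_{k,j}\le2r_B\,|Y|_{k,j}\qquad\text{for all }k. \tag{2}$$

### Step 4: summation

For fixed $j$ the functions $\sigma_B$ have disjoint supports, and the radii tend to zero. By (2), $\sigma_j=\sum_{B\in\mathcal B_j}\sigma_B$ converges in every $C^k$ norm. It is supported in $\overline U_j$, and
$$\|\sigma_j\|_{k,M}\le2^{-j}\,\|Y\|_{k,\overline U_j}\qquad(j\ge k).$$
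The sets $\overline U_j$ that meet a compact set $A$ all lie in the closed $1$-neighbourhood of $A$, which is compact. Therefore $\sigma=\sum_j\sigma_j$ converges with all derivatives, uniformly on compact sets. By Step 2,
$$X_\sigma=\sum_BY_B=Y .$$
This proves the last assertion of the theorem.

The implications 1 ⇒ 2 ⇒ 3 are clear. Suppose that $X_h$ preserves $\nu$, so that $Y_\nu(h)=0$. In a Darboux chart at a regular point, Lebesgue measure has zero modular field. By (1), $Y_\nu$ is Hamiltonian there, and hence tangent to the leaves. So $Y_\nu=X_\sigma$ for some $\sigma\in C^\infty(M)$, and $Y_{e^\sigma\nu}=0$. ∎

## 3. The modular field of a homogeneous space

For a volume $\nu$ on an open subset of $M=G/H$, define $\theta_\nu(m)\in\mathfrak g^*$ and $y_\nu(m)\in\mathfrak d$ by
$$\theta_\nu(m)(x)=(\operatorname{div}_\nu x_M)(m),\qquad y_\nu(m)=\chi_{\mathfrak g^*}-\chi_{\mathfrak g}+2\theta_\nu(m).$$
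The next lemma is a pointwise form of Lu's formula [L2, Lemma 4.13]. We include a direct proof.

**Lemma 1.** *For $u=x+\xi\in\mathfrak l_m$,*
$$2\,\xi\big(Y_\nu(m)\big)=\chi_{\mathfrak l_m}(u)+\langle y_\nu(m),u\rangle. \tag{3}$$

*Proof.* Write $\mathfrak h$ for $\mathfrak h_m$. Choose $f$ with $df(m)=\xi$. Choose $\Lambda\in\wedge^2\mathfrak g$ projecting to $\pi(m)$, and write $\Lambda\eta=\iota_\eta\Lambda$. The field $Z=X_f-x_M$ vanishes at $m$. Hence
$$\xi(Y_\nu(m))-\theta_\nu(m)(x)=(\operatorname{div}_\nu Z)(m)$$
is the trace of its linear part $a_M(m)\mapsto[a_M,Z](m)$.

For $a,b\in\mathfrak g$ put $\beta_a(b)=(b_Ma_Mf)(m)$ and $\gamma_a(b)=\xi([a,b])$. Then $\beta_a(b)-\beta_b(a)=\gamma_a(b)$. So $\beta-\frac12\gamma$ is symmetric, and $\beta_a=\gamma_a$ for $a\in\mathfrak h$. Since $\mathcal L_{a_M}\pi=\delta(a)_M$, the linear part of $Z$ is induced on $\mathfrak g/\mathfrak h$ by
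$$A:\mathfrak g\to\mathfrak g,\qquad A(a)=\iota_\xi\delta(a)-[x,a]+\Lambda\beta_a .$$

The space $\mathfrak q=\{\eta+\Lambda\eta:\eta\in\mathfrak g^*\}$ is a Lagrangian complement to $\mathfrak g$. In $\mathfrak d$ we have $[u,a]=[x,a]-\iota_\xi\delta(a)+\gamma_a$. So, for the splitting $\mathfrak d=\mathfrak g\oplus\mathfrak q$, the $\mathfrak g$-block of $\operatorname{ad}_u$ is
$$S(a)=[x,a]-\iota_\xi\delta(a)-\Lambda\gamma_a,$$
and by invariance of the pairing the $\mathfrak q$-block is $-S^t$.

Now $\operatorname{ad}_u$ preserves $\mathfrak l_m=\mathfrak h\oplus(\mathfrak l_m\cap\mathfrak q)$, and $\mathfrak l_m\cap\mathfrak q$ is dual to $\mathfrak g/\mathfrak h$. Therefore $S(\mathfrak h)\subset\mathfrak h$ and
$$\chi_{\mathfrak l_m}(u)=\operatorname{tr}S|_{\mathfrak h}-\operatorname{tr}S|_{\mathfrak g/\mathfrak h}=2\operatorname{tr}S|_{\mathfrak h}-\operatorname{tr}S .$$
Since $\Lambda$ is skew, $\operatorname{tr}(\Lambda\beta)=\frac12\operatorname{tr}(\Lambda\gamma)$. The map $a\mapsto\iota_\xi\delta(a)$ has trace $\chi_{\mathfrak g^*}(\xi)$. Hence
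$$2\operatorname{tr}A+\operatorname{tr}S=\chi_{\mathfrak g^*}(\xi)-\chi_{\mathfrak g}(x).$$
Finally $A=-S$ on $\mathfrak h$, so
$$2(\operatorname{div}_\nu Z)(m)=2\operatorname{tr}A+2\operatorname{tr}S|_{\mathfrak h}=\chi_{\mathfrak l_m}(u)+\chi_{\mathfrak g^*}(\xi)-\chi_{\mathfrak g}(x).$$
This is (3). ∎

**Proof of Theorem B.** Here $y_\nu\equiv y$. By (3) and $\mathfrak l_{go}=\operatorname{Ad}_g\mathfrak l$, the field $Y_\nu$ vanishes if and only if
$$\langle\operatorname{Ad}_gy,u\rangle=-\chi_{\mathfrak l}(u)\qquad\text{for all }g\in G,\ u\in\mathfrak l .$$
This is equivalent to the case $g=e$ together with $V\subset\mathfrak l^\perp=\mathfrak l$, where $V=\operatorname{span}\{\operatorname{Ad}_gy-y: g\in G\}$.

The functional $\langle y,\cdot\rangle|_{\mathfrak g}=2\theta-\chi_{\mathfrak g}$ is a character of $\mathfrak g$, and so is $G$-invariant. Hence $V\subset\mathfrak g^\perp=\mathfrak g$. Moreover, $V$ is the smallest $G$-submodule of $\mathfrak d$ modulo which $y$ is fixed. As $G$ is connected, $V$ is the ideal of $\mathfrak g$ generated by $[\mathfrak g,y]$. It lies in $\mathfrak l\cap\mathfrak g=\mathfrak h$ if and only if $[\mathfrak g,y]\subset\mathfrak i$. ∎

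In the coisotropic case $X_f(o)=0$, and the linear part of $X_f$ at $o$ is the transpose of $\operatorname{ad}_{df(o)}$ on $\mathfrak h^0$. So for every volume $\nu$,
$$Y_\nu(o)=\chi_{\mathfrak h^0}. \tag{4}$$
With (3), this justifies the remark after Theorem B.

## 4. Compact groups: proof of Theorem C

In this section $G$ is compact. Write $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1\oplus\dots\oplus\mathfrak g_p$, where $\mathfrak g_0$ is the centre and the other summands are simple. The next lemma is essentially known from the classification of compact Poisson–Lie groups (see [LS]). We prove the form that we need.

**Lemma 2.** *There is an orthogonal decomposition into ideals $\mathfrak d=\mathfrak s\oplus\mathfrak d'$, with $\mathfrak g=\mathfrak g_s\oplus\mathfrak g'$ and $\mathfrak g'\subset\mathfrak d'$, such that:*

*(i) $\mathfrak g_s$ is semisimple and $\mathfrak s=\mathfrak g_s\otimes\mathbb C$.*

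*(ii) $\mathfrak d'=\mathfrak c\ltimes\mathfrak r$, where $\mathfrak c\subset\mathfrak g'$ is compact semisimple and $\mathfrak r$ is a nilpotent ideal of $\mathfrak d$.*

*(iii) $\mathfrak u=\operatorname{pr}_{\mathfrak s}\big(\mathfrak g^*\cap(\mathfrak s\oplus\mathfrak g')\big)$ has zero intersection with every compact real form of $\mathfrak s$.*

*Proof.* The Lagrangian complements to $\mathfrak g$ in $\mathfrak d$ form an affine space on which $G$ acts affinely. Averaging gives a $G$-invariant one, $\mathfrak p$, and $\mathfrak p\cong\mathfrak g$ as a module. So $\mathfrak d$ is the orthogonal sum of its isotypic components $\mathfrak d_i=\mathfrak g_i\oplus\mathfrak p_i$. Both $\mathfrak g_i$ and $\mathfrak p_i$ are Lagrangian in $\mathfrak d_i$, and $\mathfrak d_0$ is the space of $G$-invariants.

For distinct $i,j\ge1$ the irreducible module $\mathfrak g_i\otimes\mathfrak g_j$ does not occur in $\mathfrak d$, so $[\mathfrak d_i,\mathfrak d_j]=0$. An element of $\mathfrak d_0$ commutes with $\mathfrak g$. For $i\ge1$ it therefore acts on $\mathfrak d_i\cong\mathfrak g_i\otimes\mathbb R^2$ as $1\otimes T$, where $T\in\mathfrak{so}(1,1)$ kills an isotropic line. Hence $T=0$. So all the $\mathfrak d_i$ commute with each other, and by invariance of the pairing each is an ideal. Since $\mathfrak g_0$ is central and Lagrangian in $\mathfrak d_0$, we have $[\mathfrak d_0,\mathfrak d_0]\subset\mathfrak g_0$. Thus $\mathfrak d_0$ is nilpotent.

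For $i\ge1$ write $\mathfrak p_i=\varepsilon\mathfrak g_i$, using a module isomorphism $\varepsilon$. Then $[\mathfrak p_i,\mathfrak p_i]$ is orthogonal to $\mathfrak g_i$, so it lies in $\mathfrak g_i$. The invariant $3$-form $\langle[\varepsilon a,\varepsilon b],\varepsilon b'\rangle$ on $\mathfrak g_i$ is a multiple of the Cartan form. Hence $[\varepsilon a,\varepsilon b]=c_i[a,b]$, and after rescaling $c_i\in\{-1,0,1\}$.

Let $\mathfrak b$ be any sum of some of the $\mathfrak d_i$. The subalgebra $\mathfrak b+\mathfrak g$ is the direct sum of $\mathfrak g$ and $\mathfrak g^*\cap(\mathfrak b+\mathfrak g)$. Its projection onto $\mathfrak b$ preserves brackets and pairings, and has kernel contained in $\mathfrak g$. Therefore
$$\operatorname{pr}_{\mathfrak b}\big(\mathfrak g^*\cap(\mathfrak b+\mathfrak g)\big)\ \text{ is a Lagrangian subalgebra of $\mathfrak b$ complementary to }\mathfrak g\cap\mathfrak b. \tag{5}$$

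Suppose $c_i=1$. Then $\mathfrak d_i\cong\mathfrak g_i\oplus\mathfrak g_i$, with $\mathfrak g_i$ embedded diagonally, and the pairing is definite on each factor. For $\mathfrak b=\mathfrak d_i$, the subalgebra (5) is then the graph of an automorphism of $\mathfrak g_i$ with no nonzero fixed vector. A compact simple Lie algebra has no such automorphism [BM]. So $c_i\in\{-1,0\}$.

This gives (i) and (ii), with
$$\mathfrak s=\bigoplus_{c_i=-1}\mathfrak d_i,\qquad\mathfrak c=\bigoplus_{c_i=0}\mathfrak g_i,\qquad\mathfrak r=\mathfrak d_0\oplus\bigoplus_{c_i=0}\mathfrak p_i .$$
The algebra $\mathfrak c\ltimes\mathfrak r$ has no nonzero semisimple ideal, so this $\mathfrak s$ is the largest semisimple ideal of $\mathfrak d$.

By (5), $\mathfrak u$ is a subalgebra complementary to $\mathfrak g_s$ in $\mathfrak s$. Its connected group therefore has an open orbit in the Riemannian symmetric space of compact real forms of $\mathfrak s$. An open orbit of a group of isometries contains a ball of fixed radius about each of its points, so it is closed. The action is thus transitive, and by dimension its stabilizers are discrete. This proves (iii). ∎

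### A finite-dimensional representation

Let $N=\dim\mathfrak g$, and let $v$ span the line $\wedge^N\mathfrak g^*\subset\wedge^N\mathfrak d$. Then $\xi v=\chi_{\mathfrak g^*}(\xi)v$ for $\xi\in\mathfrak g^*$. Put $W=\operatorname{span}(Gv)$. For $u\in\mathfrak d$ and $g\in G$,
$$u\,gv=g\,(\operatorname{Ad}_g^{-1}u)\,v\ \in\ g(\mathfrak gv+\mathbb Rv).$$
So $W$ is a $\mathfrak d$-module. Also, the vector fields induced by $\mathfrak d$ on $\mathbb P(W)$ are tangent to the compact orbit $G[v]$, so their flows preserve it.

**Lemma 3.** *$\mathfrak s$ acts faithfully on $W$, and $\mathfrak r$ acts by zero.*

*Proof.* Suppose a simple ideal $\mathfrak d_i\subset\mathfrak s$ kills $v$. Then it normalizes $\mathfrak g^*$. So $\mathfrak d_i\cap\mathfrak g^*$ is an isotropic ideal of $\mathfrak d_i$, hence zero, and $[\mathfrak d_i,\mathfrak g^*]=0$. It follows that $\mathfrak d_i=[\mathfrak d_i,\mathfrak d_i]$ is orthogonal to $\mathfrak g^*$, and so is contained in $\mathfrak g^*$. This is a contradiction.

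The nilpotent ideal $\mathfrak r$ acts by nilpotent operators on $\mathfrak d$, hence on $W$. Choose a complete flag $0=\mathfrak r_0\subset\mathfrak r_1\subset\cdots$ of ideals of $\mathfrak r$. Suppose $[w]\in G[v]$ and $\mathfrak r_{j-1}w=0$. Take $a\in\mathfrak r_j\setminus\mathfrak r_{j-1}$, and let $k\ge 0$ be maximal with $a^kw\ne0$. Then
$$[a^kw]=\lim_{t\to\infty}[e^{ta}w]\in G[v],\qquad\mathfrak r_j\,a^kw=0 .$$
By induction $\mathfrak r$ kills some $gv$. Since $\mathfrak r$ is $G$-invariant, it kills $W$. ∎

Let $\nu_0$ be a $G$-invariant volume on $M$, and let $\nu=e^\sigma\nu_0$. Define
$$w_\sigma:G\to W,\qquad w_\sigma(g)=e^{2\sigma(go)}\,g^{-1}v .$$
For $u\in\mathfrak l$ and $g\in G$, write $\operatorname{Ad}_gu=x+\xi\in\mathfrak l_{go}$. Put $\lambda_u(g)=\frac d{dt}\big|_0\exp(tx)g$. This defines a smooth vector field $\lambda_u$ on $G$, the dressing field of $u$. Since $g^{-1}xv=(u-\chi_{\mathfrak g^*}(\xi))\,g^{-1}v$, we have
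$$\lambda_uw_\sigma=\big(2x_M\sigma+\chi_{\mathfrak g^*}(\xi)-u\big)w_\sigma .$$
Here $\chi_{\mathfrak g}=0$ and $\theta_\nu(x)=x_M\sigma$. So Lemma 1 turns this into
$$\lambda_uw_\sigma=-\big(u+\chi_{\mathfrak l}(u)\big)w_\sigma+2\,\xi\big(Y_\nu(go)\big)\,w_\sigma. \tag{6}$$

### Proof of (a): necessity

The argument is in the spirit of Furstenberg's lemma on linear groups that preserve a measure on projective space [F].

Suppose $Y_\nu=0$. The fields $\lambda_u$ are complete. By (6), the compact set $w_\sigma(G)$ is invariant under $\exp t(u+\chi_{\mathfrak l}(u))$ for all $u\in\mathfrak l$ and $t\in\mathbb R$. This set spans $W$. So these operators generate a bounded group, which preserves an inner product on $W$.

Each $u+\chi_{\mathfrak l}(u)$ is then skew. Taking the commutator with it is a skew operator on $\operatorname{End}W$, for the Hilbert–Schmidt inner product. By Lemma 3, $\mathfrak s$ embeds in $\operatorname{End}W$, and on $\mathfrak s$ this commutator is $\operatorname{ad}(\operatorname{pr}_{\mathfrak s}u)$. Hence the real Killing form of $\mathfrak s$ is negative definite on the subalgebra $\mathfrak e=\operatorname{pr}_{\mathfrak s}\mathfrak l$. It is then positive definite on $i\mathfrak e$. So $\mathfrak e\cap i\mathfrak e=0$ and $\dim\mathfrak e\le\frac12\dim_{\mathbb R}\mathfrak s$.

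On the other hand, $\mathfrak l\cap\mathfrak s=\mathfrak l^\perp\cap\mathfrak s$ is the $\langle\,,\rangle$-orthogonal of $\mathfrak e$ in $\mathfrak s$. It therefore has dimension at least $\frac12\dim_{\mathbb R}\mathfrak s$, and it is contained in $\mathfrak e$. So $\mathfrak l\cap\mathfrak s=\mathfrak e$ is a compact real form of $\mathfrak s$.

### Proof of (a): sufficiency

Let $\mathfrak e\subset\mathfrak l$ be a compact real form of $\mathfrak s$. It is Lagrangian in $\mathfrak s$, so
$$\mathfrak l\subset\mathfrak e^\perp=(\mathfrak e\oplus\mathfrak c)\ltimes\mathfrak r. \tag{7}$$
By Engel's theorem, $\mathfrak r$ kills every composition factor of the $\mathfrak e^\perp$-module $\mathfrak d$. The quotient $\mathfrak e\oplus\mathfrak c$ is compact semisimple. Hence $\operatorname{ad}_u$ has purely imaginary eigenvalues for every $u\in\mathfrak l$, and $\chi_{\mathfrak l}=0$.

Choose an inner product on $W$ that is invariant under $\mathfrak e\oplus\mathfrak c$. By (7) and Lemma 3, $\mathfrak l$ acts by skew operators. The compact group $H$ normalizes $\mathfrak l$, so after averaging we may assume that the inner product is also $H$-invariant. Then
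$$\sigma(go)=-\tfrac12\log|g^{-1}v| \tag{8}$$
is well defined on $M$, and $|w_\sigma|\equiv1$. Taking the inner product of (6) with $w_\sigma$ gives $\xi(Y_\nu(go))=0$. As $u$ ranges over $\mathfrak l$, $\xi$ ranges over $T^*_{go}M$. Hence all Hamiltonian flows preserve the volume $\nu=|g^{-1}v|^{-1/2}\nu_0$.

### Proof of (b)

Here $\mathfrak l=\mathfrak h\oplus\mathfrak h^0$. Suppose $\pi$ is unimodular, and let $\mathfrak e=\operatorname{pr}_{\mathfrak s}\mathfrak l\subset\mathfrak l$ be as above. Write $b\in\mathfrak e$ as $a+\eta$, with $a\in\mathfrak h$ and $\eta\in\mathfrak h^0$. Then $\eta=b-a\in\mathfrak g^*\cap(\mathfrak s\oplus\mathfrak g')$. So $\operatorname{pr}_{\mathfrak s}\eta\in\mathfrak u\cap\mathfrak e=0$, by Lemma 2(iii), and $b=\operatorname{pr}_{\mathfrak s}a\in\mathfrak g_s$. By dimension, $\mathfrak g_s=\mathfrak e\subset\mathfrak l\cap\mathfrak g=\mathfrak h$.

Conversely, let $\mathfrak g_s\subset\mathfrak h$. In the sufficiency proof take $\mathfrak e=\mathfrak g_s$ and a $G$-invariant inner product. Then (8) is constant, so $Y_{\nu_0}=0$.

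If $\mathfrak i=0$, the condition $\mathfrak g_s\subset\mathfrak h$ means $\mathfrak s=0$. To see that this is equivalent to $\chi_{\mathfrak g^*}=0$, consider $M=G$, for which $\mathfrak l=\mathfrak g^*$. If $\mathfrak s=0$, we showed above that $\chi_{\mathfrak l}=0$. If $\chi_{\mathfrak g^*}=0$, then (3) gives $Y_{\nu_0}=0$ on $G$, so $\mathfrak g_s=0$ by the first part.

### Proof of (c)

Now $\mathfrak s=\mathfrak d$ and $\mathfrak u=\mathfrak g^*$. If $\pi$ is unimodular, every $\mathfrak l_m$ is a compact real form of $\mathfrak s$. Lemma 2(iii) gives $\ker\pi^\sharp_m=\mathfrak l_m\cap\mathfrak g^*=0$, so $\pi$ is symplectic. The converse is Liouville's theorem. ∎

## 5. Morse Hamiltonians: proof of Theorem D

### Proof of (a)

Expand $Y_\nu(h)=0$ at $o$. As in [GIMP], the linear terms give $Q(Y_\nu(o),\cdot)=0$. So $Y_\nu(o)=0$, and $\chi_{\mathfrak h^0}=0$ by (4). The quadratic terms then say that the linear part of $Y_\nu$ lies in $\mathfrak{so}(Q)$.

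### The set $\mathcal Q$

By (a) we may assume that $\mathfrak h^0$ is unimodular, since otherwise the hypothesis of the theorem never holds. Then all modular fields vanish at $o$. Put $V=T_oM$ and $n=\dim V$. The linear part of $X_\sigma$ at $o$ is the transpose of $\operatorname{ad}_{d\sigma(o)}$. So, by (1), the linear parts of all modular fields defined near $o$ form an affine space $\mathcal A\subset\operatorname{End}V$ of dimension at most $n$.

Consider the semialgebraic set
$$I=\{(A,Q):\ A\in\mathcal A\setminus\{0\},\ Q\in S^2V^*\text{ nondegenerate},\ A\in\mathfrak{so}(Q)\}.$$
We claim that $\dim I<\dim S^2V^*$.

If $n\le2$, the unimodular algebra $\mathfrak h^0$ is abelian, so $\mathcal A$ is a point. A nonzero endomorphism does not annihilate all quadratic forms, and the claim follows.

Let $n\ge3$. We show that every nonzero $A\in\mathfrak{so}(n,\mathbb C)$ has rank at least $2n-2$ on $S^2(\mathbb C^n)^*$. The lines $[A]$ for which the rank is smaller form a Zariski-closed $SO(n,\mathbb C)$-invariant subset of $\mathbb P(\mathfrak{so}(n,\mathbb C))$. If this subset were nonempty, Borel's fixed point theorem would show that it contains the highest root line of a simple factor. Write $J_k$ for a nilpotent Jordan block of size $k$.

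* For $n=3$, a highest root vector has type $J_3$. On quadratic forms it has type $J_5\oplus J_1$, so its rank is $4$.
* For $n\ge4$, it has type $2J_2\oplus(n-4)J_1$. On quadratic forms its nonzero blocks are $3J_3\oplus2(n-4)J_2$, so its rank is $6+2(n-4)$.

In both cases the rank is $2n-2$, so the subset is empty.

Thus the fibres of $I\to\mathcal A$ have codimension at least $2n-2>n$ in $S^2V^*$. This proves the claim. The projection of $I$ to $S^2V^*$ therefore lies in a proper algebraic subset. Let $\mathcal Q$ be the set of nondegenerate forms outside that subset.

### Proof of (b)

By (a) and the choice of $\mathcal Q$, the linear part of $Y_\nu$ is zero. Put
$$y=y_\nu(o)=\chi_{\mathfrak g^*}+\vartheta,\qquad \vartheta=2\theta_\nu(o)-\chi_{\mathfrak g}.$$
For $x\in\mathfrak h$, $\theta_\nu(o)(x)$ is the trace of $\operatorname{ad}_x$ on $\mathfrak g/\mathfrak h$. Hence $\vartheta|_{\mathfrak h}=\chi_{\mathfrak g}|_{\mathfrak h}-2\chi_{\mathfrak h}$.

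Let $\eta\in\mathfrak h^0$, $a\in\mathfrak g$ and $g_t=\exp(ta)$. Apply (3) to $\operatorname{Ad}_{g_t}\eta\in\mathfrak l_{g_to}$. This gives
$$\chi_{\mathfrak l}(\eta)+\langle y_\nu(g_to),\operatorname{Ad}_{g_t}\eta\rangle=O(t^2).$$
The derivative of $y_\nu$ lies in $\mathfrak g^*$, so it is orthogonal to $\eta$. Differentiating at $t=0$ therefore gives $\langle y,[a,\eta]\rangle=0$. Thus $[y,\eta]\perp\mathfrak g$. For $\eta'\in\mathfrak g^*$ we also have
$$\langle[y,\eta],\eta'\rangle=\chi_{\mathfrak g^*}([\eta,\eta'])=0 .$$
Hence $[y,\eta]=0$.

### Proof of (c)

If $\mathfrak s=0$, then $\pi$ is unimodular by Theorem C. Otherwise $\mathfrak d=\mathfrak g\otimes\mathbb C$. Since $\mathfrak g$ is isotropic, the pairing is $c\operatorname{Im}\kappa$, where $\kappa$ is the complex Killing form and $c\in\mathbb R\setminus\{0\}$. We show that in this case $M$ is a point.

A nonzero semisimple real subalgebra of $\mathfrak d$ contains a copy of $\mathfrak{sl}_2(\mathbb R)$ or $\mathfrak{su}_2$. It therefore contains a nonzero elliptic element, and such an element lies in a compact real form of $\mathfrak d$. By Lemma 2(iii), $\mathfrak g^*$ is solvable. So it lies in a Borel subalgebra $\mathfrak b=\mathfrak t_{\mathbb C}\oplus\mathfrak n$, where $\mathfrak t=\mathfrak g\cap\mathfrak b$. Then $\mathfrak n=\mathfrak b^\perp\subset\mathfrak g^*$ and $\mathfrak b=\mathfrak t\oplus\mathfrak g^*$.

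Let $\rho$ be half the sum of the positive roots, extended by zero on $\mathfrak n$. For $\xi\in\mathfrak g^*$,
$$\langle\chi_{\mathfrak g^*},\xi\rangle=\operatorname{tr}_{\mathbb R}(\operatorname{ad}_\xi|_{\mathfrak n})=4\operatorname{Re}\rho(\xi).$$
Both $\langle\chi_{\mathfrak g^*},\cdot\rangle$ and $4\operatorname{Re}\rho$ vanish on $\mathfrak t$, so they agree on $\mathfrak b$. It follows that $\chi_{\mathfrak g^*}\in\mathfrak g\cap\mathfrak n^\perp=\mathfrak t$, and that it is $4i/c$ times the $\kappa$-dual of $\rho$. In particular it is regular.

Both $\mathfrak g$ and $\mathfrak h$ are unimodular, so (b) gives $\vartheta\in\mathfrak h^0$ and
$$[\chi_{\mathfrak g^*},\vartheta]=[y,\vartheta]=0 .$$
Hence $\vartheta$ and $y$ lie in $\mathfrak t_{\mathbb C}$. Also $y\ne0$, because its $\mathfrak g$-component is nonzero.

The space $E=[y,\mathfrak d]$ is the sum of the root spaces with $\alpha(y)\ne0$. Conjugation with respect to $\mathfrak g$ exchanges opposite root spaces, so $E$ is the complex span of $E\cap\mathfrak g$. Since $[y,\mathfrak h^0]=0$, we have $E\perp\mathfrak h^0$, and so $E\cap\mathfrak g\subset\mathfrak h$.

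The subalgebra generated by $E$ is normalized by $E$ and by the centralizer of $y$. These two spaces span $\mathfrak d$, so that subalgebra is a nonzero ideal, and equals $\mathfrak d$. Therefore $\mathfrak h=\mathfrak g$. Then $M$ is a point, which is unimodular. ∎

In particular, let $G$ be compact simple with $\mathfrak g^*$ not unimodular, and let $G/H$ be coisotropic of positive dimension. Then a Hamiltonian with a critical point at $o$ and Hessian in $\mathcal Q$ preserves no volume, even locally at $o$. Some condition on the Hessian is needed: [GIMP, Example 6.5] is a volume-preserving Hamiltonian with rotation-invariant Hessian on a non-unimodular sphere.

## 6. No generic or local test exists in general

**Proposition 4.** *There is a non-unimodular coisotropic quotient $M$ of a compact Poisson–Lie group, and a nonempty $C^0$-open set $\mathcal U\subset C^\infty(M)$, such that $X_h$ preserves a volume for every $h\in\mathcal U$. Every germ of a smooth function at $o$ is the germ of a member of $\mathcal U$.*

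*Proof.* Let $G=SO(3)\times\mathbb R/3\mathbb Z$. Let $L_1,L_2,L_3$ be the standard generators of $\mathfrak{so}(3)$, and let $T=\partial_t$ generate the circle. Put
$$r=L_1\wedge L_2+T\wedge L_3 .$$
Then $[r,r]\in\wedge^3\mathfrak{so}(3)$ is invariant, so $r^R-r^L$ is a Poisson–Lie structure. It vanishes on $H=\exp(\mathbb RL_3)$. It therefore descends to $M=G/H=S^2\times\mathbb R/3\mathbb Z$, where it is
$$\pi=(p_3-1)\,\pi_{\rm area}+\partial_t\wedge Z .$$
Here $p_3$ is the height function, $\pi_{\rm area}$ is the unit bivector of the round sphere, and $Z$ is the rotation field about the vertical axis. The base point is $o=(P,0)$, where $P$ is the north pole.

For the invariant volume $\nu_0$, the commuting divergence-free fields $\partial_t$ and $Z$ contribute nothing to the modular field. Hence
$$Y_{\nu_0}=-\pi_{\rm area}^\sharp(dp_3)=cZ=\pi^\sharp(c\,dt),\qquad c=\pm1 .$$

Suppose $Y_{\nu_0}=X_\sigma$. The $S^2$-component of this equation is
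$$cZ=(p_3-1)\,\pi_{\rm area}^\sharp(d\sigma)+(\partial_t\sigma)Z .$$
At $P$ the function $p_3-1$ vanishes to second order, while $Z$ vanishes exactly to first order. So $\partial_t\sigma(P,t)=c$ for all $t$, which is impossible on a circle. Thus $\pi$ is not unimodular.

Let $\mathcal U$ be the set of functions $h$ with
$$\max_{S^2}h(\cdot,1)<\min_{S^2}h(\cdot,2).$$
This condition is $C^0$-open and does not restrict the germ of $h$ at $o$.

For $h\in\mathcal U$, choose a smooth $\varphi:\mathbb R\to\mathbb R$ that equals $0$ near the range of $h(\cdot,1)$ and $1$ near the range of $h(\cdot,2)$. Let $\beta$ equal $d(\varphi\circ h)$ on $S^2\times[1,2]$ and $0$ elsewhere. It is a smooth closed $1$-form with period $1$ around the circle. Hence $c(dt-3\beta)=d\sigma$ for some $\sigma\in C^\infty(M)$, and by (1)
$$Y_{e^\sigma\nu_0}=3c\,\pi^\sharp\beta .$$
At every point $\beta$ is a multiple of $dh$. So $Y_{e^\sigma\nu_0}(h)=0$, and $X_h$ preserves $e^\sigma\nu_0$. ∎

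Thus the Hamiltonians that detect unimodularity in Theorem A need not be dense. The example also shows that Theorem D(c) does not extend to all compact groups.
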